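\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PPr}{\mathrm{Pr}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\widetilde{L}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for Boussinesq temperature patches]
{A short proof of global regularity of temperature patches for the 3D non-diffusive Boussinesq system with large Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}

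\begin{abstract}
Miao and Yang recently proved that the 3D non-diffusive Boussinesq system is globally well-posed for data in $H^{1/2}\times(L^1\cap L^s)$, $s>3$, when the Prandtl number $\PPr$ is large, and that temperature patches keep their $C^{1,\gamma}$, $W^{2,\infty}$ and $C^{2,\gamma}$ boundary regularity uniformly in $\PPr$. We give a short, self-contained proof of this theorem. One dyadic inequality provides the velocity bounds. For the two higher boundary regularities, we show that the velocity differs from the Stokes velocity of the temperature by a field which is $C^{2,\gamma}$ across the interface, and we treat the Stokes velocity by comparison with a half-space. No tangential vector fields, commutator estimates or contour dynamics are needed. The argument also gives the infinite Prandtl number limit, with the rate $\PPr^{-1/2}$ and for ill-prepared data.
\end{abstract}

\maketitle
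\tableofcontents

\section{Introduction}

We consider the Boussinesq system without thermal diffusion on $\R_+\times\R^3$,
\begin{equation}\tag{B}\label{B}
\left\{\begin{aligned}
 \partial_t\theta+u\cdot\nabla\theta&=0,\\
 \tfrac1{\PPr}(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p&=\theta e_3,\\
 \divg u&=0,\\
 (u,\theta)|_{t=0}&=(u_0,\theta_0).
\end{aligned}\right.
\end{equation}
Here $\theta$ is the temperature, $u$ the velocity, $p$ the pressure and $\PPr>0$ the Prandtl number. The viscosity is normalized to $1$. Dropping the inertial terms gives the Stokes-transport system
\begin{equation}\tag{ST}\label{ST}
 \partial_t\Theta+U\cdot\nabla\Theta=0,\qquad -\Delta U+\nabla P=\Theta e_3,\qquad \divg U=0,\qquad \Theta|_{t=0}=\theta_0 .
\end{equation}
For $\PPr=1$, Danchin and Paicu \cite{DP1,DP2} solved \eqref{B} globally when $\|u_0\|_{L^{3,\infty}}+\|\theta_0\|_{L^1}$ is small. At critical regularity the velocity need not be Lipschitz, and their uniqueness proof uses estimates with loss of regularity. The system \eqref{ST} is globally well-posed without any smallness; see \cite{MS} and its references.

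A \emph{temperature patch} is a datum
\begin{equation}\label{patch}
 \theta_0=\overline\theta_0\,\one_{D_0},\qquad D_0\subset\R^3\ \text{a bounded simply connected domain}.
\end{equation}
It is carried by the flow $X_t$, defined by $\partial_tX_t=u(t,X_t)$ and $X_0=\mathrm{Id}$, and one asks whether $D(t)=X_t(D_0)$ remains as smooth as $D_0$. We cover $\partial D_0$ by finitely many charts $\varphi:\mathbb D\to\partial D_0$ with the regularity of the boundary, where $\mathbb D\subset\R^2$ is a closed disc. As in \cite{MY}, the statement $\partial D(t)\in L^\infty([0,T];C^{k,\gamma})$ means that each $X_t\circ\varphi$ is bounded in $C^{k,\gamma}(\mathbb D)$ for $t\le T$, and similarly for $W^{2,\infty}$.

This question goes back to the work of Chemin \cite{Ch} and of Bertozzi and Constantin \cite{BC} on vortex patches. For \eqref{B} with $\PPr=1$ and small data, Danchin and Zhang \cite{DZ} propagated $C^{1,\gamma}$ regularity. Gancedo and Garc\'ia-Ju\'arez \cite{GG2} reached $W^{2,\infty}$ by singular integrals and $C^{2,\gamma}$ by contour dynamics, after their two-dimensional work \cite{GG1}. Lazar, Li and Xue \cite{LLX} reached $C^{k,\gamma}$ by striated estimates along five tangential vector fields. In two dimensions, patches for \eqref{ST} were studied by Grayer II \cite{Gr}, and the limit $\PPr\to\infty$ by Lazar, Xue and Yang \cite{LXY}.

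Miao and Yang \cite{MY} extended the method of \cite{LLX} to large Prandtl numbers. The purpose of this paper is to give a simpler proof of their main result \cite[Theorem 1.1]{MY}, which is the following.

\begin{theorem}\label{thm1}
There is an absolute constant $c_*>0$ with the following property. Let $u_0\in H^{1/2}(\R^3)$ be divergence-free, let $\theta_0\in L^1\cap L^s(\R^3)$ with $s>3$, and let
\begin{equation}\label{cond}
 \PPr\ge\PPr_*:=A/c_*,\qquad A:=\|u_0\|_{L^{3,\infty}}+\|\theta_0\|_{L^1}.
\end{equation}
Then \eqref{B} has a unique global solution such that, for all $T>0$ and $q\in(3,6)$,
\begin{equation}\label{class}
\begin{gathered}
 u\in C([0,T];H^{1/2})\cap L^2([0,T];H^{3/2}\cap L^\infty)\cap\LL^1([0,T];\dot B^{1+3/q}_{q,\infty}),\\
 \theta\in L^\infty([0,T];L^1\cap L^s).
\end{gathered}
\end{equation}
If $\theta_0$ is a patch \eqref{patch}, the following hold, with bounds uniform in $\PPr\in[\PPr_*,\infty)$.
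\begin{enumerate}[\rm(1)]
\item Let $\gamma\in(0,1)$, $\partial D_0\in C^{1,\gamma}$, $\overline\theta_0\in L^\infty(D_0)$ and $u_0\in H^1$. If $\gamma\ge\frac12$, assume also that $u_0\in W^{1,p}$ for some $\frac3{2-\gamma}<p<\infty$. Then $\theta(t)=(\overline\theta_0\circ X_t^{-1})\one_{D(t)}$ and $\partial D(t)\in L^\infty([0,T];C^{1,\gamma})$.
\item Let $\partial D_0\in W^{2,\infty}$, $\overline\theta_0\in C^\mu(\overline{D_0})$ for some $\mu\in(0,1)$, and $u_0\in H^1\cap W^{1,p}$ for some $3<p<\infty$. Then $\partial D(t)\in L^\infty([0,T];W^{2,\infty})$.
\item Let $\gamma\in(0,1)$, $\partial D_0\in C^{2,\gamma}$, $\overline\theta_0\in C^\gamma(\overline{D_0})$, and $u_0\in H^1\cap W^{2,p}$ for some $\frac3{2-\gamma}<p<\infty$. Then $\partial D(t)\in L^\infty([0,T];C^{2,\gamma})$.
\end{enumerate}
\end{theorem}

\begin{remark}
The substitution $(u,\theta)(t)=\PPr\,(u^*,\theta^*)(\PPr\,t)$ turns \eqref{B} under \eqref{cond} into the small data problem with $\PPr=1$. Hence, for fixed $\PPr$, well-posedness is covered by \cite{DP2,LLX}. The substitution stretches time, so it does not by itself give uniformity in $\PPr$. We use none of the results of \cite{DP1,DP2,GG2,LLX,MY}.
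\end{remark}

The same estimates give the second theorem of Miao and Yang \cite[Theorem 1.4]{MY} in a stronger form. We obtain a rate, and we need neither convergence of the initial velocities nor a compatibility condition.

\begin{theorem}\label{thm2}
Let $\theta_0\in L^1\cap L^s$ with $s>3$, and let $u_0^{\PPr}\in H^{1/2}$ be a family of divergence-free fields bounded in $L^{3,\infty}$. For large $\PPr$, let $(u^{\PPr},\theta^{\PPr})$ be the solution of \eqref{B} with data $(u_0^{\PPr},\theta_0)$. For every $T>0$, the system \eqref{ST} has a unique solution with $\Theta\in L^\infty([0,T];L^1\cap L^s)$ and $U$ vanishing at infinity, and
\begin{equation}\label{rate}
 \|\theta^{\PPr}-\Theta\|_{L^\infty_T(\dot H^{-1})}+\|u^{\PPr}-U\|_{L^1_T(L^6+L^\infty)}\le C\,\PPr^{-1/2}.
\end{equation}
Moreover, $\theta^{\PPr}\rightharpoonup^*\Theta$ in $L^\infty_T(L^m)$ for $1<m\le s$. If $u_0^{\PPr}$ is bounded in $H^1$, then $u^{\PPr}\rightharpoonup U$ in $L^{3/2}_T(W^{1,6})$. If $\theta_0$ is a patch, conclusions {\rm(1)--(3)} of Theorem \ref{thm1} hold for $\Theta$ and the flow of $U$, under the hypotheses on $D_0$ and $\overline\theta_0$ alone.
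\end{theorem}

We now describe the proof and the origin of its ingredients.

The velocity is small in $L^{3,\infty}$ compared with $\PPr$. This is the bound of Danchin and Paicu \cite{DP1}, based on Meyer's bilinear estimate \cite{Me}. We derive it through the space $\dot B^{1/2}_{2,\infty}$, in the spirit of \cite{CP,GG2}. Danchin and Paicu \cite{DP2} also used this smallness to absorb the convection term in a critical Chemin--Lerner norm. We perform the absorption at once for a whole range of norms, with a single constant $c_*$ (Proposition \ref{prop:main}). This gives the class \eqref{class} and part (1) by choosing exponents.

For uniqueness we measure the difference of two temperatures in $\dot H^{-1}$ and apply Yudovich's argument \cite{Yu}, as Larios, Lunasin and Titi \cite{LLT} did in two dimensions. It works here because the constructed solution satisfies $\|\nabla u\|_{L^1_T(L^p)}\le C\sqrt p$.

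The main simplification is in parts (2) and (3). Let $\St\theta$ be the Stokes velocity of $\theta$, and set
\[
 w=u-\St\theta .
\]
This subtraction is not new. The curl of $w$ is the good unknown $\Gamma$ of \cite{LLX,MY}, which descends from \cite{HKR}, and the reduction of parabolic to elliptic operators in \cite{GG2} rests on the same idea. In \cite{LLX,MY}, $\Gamma$ is differentiated along transported tangential fields, and a further parabolic equation has to be estimated. We observe that this is unnecessary. The field $w$ solves a plain heat equation which puts it in $L^1_T(C^{2,\gamma}(\R^3))$, so it is regular in all directions.

What remains is a statement at fixed time: $\nabla\St\theta$ is $C^{1,\gamma}$ along a boundary which is only known to be $C^{1,\alpha}$, $\alpha>\gamma$. We prove it by replacing the patch with a tangent half-space, a device familiar from \cite{BC}. Then $\nabla X_t$ solves on $\partial D_0$ a \emph{linear} differential equation with $C^{1,\gamma}$ coefficients, which gives (2) and (3) together.

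Section \ref{sec:pre} collects the tools. Section \ref{sec:wp} proves existence and uniqueness, Section \ref{sec:patch} the persistence of boundary regularity, and Section \ref{sec:lim} Theorem \ref{thm2}.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $\PP$ for the Leray projector. Solutions, and their initial values, are understood in the sense of distributions. The velocity equation is used in the form
\begin{equation}\label{ueq}
 \partial_tu-\PPr\,\Delta u=\PP\big(\PPr\,\theta e_3-\divg(u\otimes u)\big).
\end{equation}
On $L^{3,\infty}$ we use the norm $\|f\|_{3,\infty}=\sup_E|E|^{-2/3}\int_E|f|$, which is equivalent to the usual quasi-norm. It satisfies $\|k*f\|_{3,\infty}\le\|k\|_1\|f\|_{3,\infty}$.

\subsection{Besov spaces and product estimates}

Fix a radial $\chi\in C_c^\infty(\{|\xi|\le\frac43\})$ equal to $1$ for $|\xi|\le\frac34$. For $j\in\Z$ put
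\[
 S_j=\chi(2^{-j}D),\qquad \Delta_j=S_{j+1}-S_j,\qquad H_j=\mathrm{Id}-S_{j-2}.
\]
The Chemin--Lerner norms are
\[
 \|f\|_{\LL^\rho_T(B^\sigma_{q,r})}=\|S_0f\|_{L^\rho_T(L^q)}+\big\|\big(2^{j\sigma}\|\Delta_jf\|_{L^\rho_T(L^q)}\big)_{j\ge0}\big\|_{\ell^r}.
\]
Omitting time gives the norm of $B^\sigma_{q,r}$. The homogeneous norms are obtained by dropping $S_0f$ and letting $j$ run over $\Z$.

We recall two facts from \cite[Section 2.1]{BCD}. If $M(\xi)$ is homogeneous of degree $k$ and smooth away from $0$, and $1\le p\le q\le\infty$, then
\[
 \|M(D)\Delta_jf\|_q\le C2^{j(k+\frac3p-\frac3q)}\|\Delta_jf\|_p,\qquad
 \|e^{t\Delta}\Delta_jf\|_q\le Ce^{-ct4^j}\|\Delta_jf\|_q,
\]
with constants independent of $j,p,q$. The first is Bernstein's inequality. By the second and Young's inequality in time, a solution of $\partial_tz-\PPr\,\Delta z=f$ satisfies
\begin{equation}\label{heat}
 \|\Delta_jz\|_{L^\rho_T(L^q)}\le C(\PPr\,4^j)^{-1/\rho}\|\Delta_jz(0)\|_q+C(\PPr\,4^j)^{-1}\|\Delta_jf\|_{L^\rho_T(L^q)}
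\end{equation}
for all $\rho,q\in[1,\infty]$, with $C$ absolute. We also use $H^\sigma=B^\sigma_{2,2}$ and the usual consequences of Bernstein's inequality:
\begin{gather*}
 H^{\sigma}\subset B^{\sigma-\frac32+\frac3q}_{q,2}\ \ (q\ge2),\qquad W^{k,p}\subset B^{k-\frac3p}_{\infty,\infty},\\
 \LL^1_T(B^{k+\alpha}_{\infty,\infty})\subset L^1_T(C^{k,\gamma})\ \ (0<\gamma<\alpha<1).
\end{gather*}

The spectrum of $S_{j-2}f\,S_{j-2}g$ lies in $|\xi|\le\frac232^j$, where the symbol of $\Delta_j$ vanishes. Hence
\begin{equation}\label{split}
 \Delta_j(fg)=\Delta_j\big(f\,H_jg+H_jf\,S_{j-2}g\big).
\end{equation}
Moreover, for $\frac12\le\sigma\le2$ and with $C$ absolute,
\begin{equation}\label{tail}
 \|f\|_{L^\rho_T(L^q)}+\big\|\big(2^{j\sigma}\|H_jf\|_{L^\rho_T(L^q)}\big)_{j\ge0}\big\|_{\ell^r}\le C\|f\|_{\LL^\rho_T(B^\sigma_{q,r})}.
\end{equation}
Indeed, the first term is bounded by a geometric series, and it controls the entries $j=0,1$. For $j\ge2$, write $H_jf=\sum_{k\ge j-2}\Delta_kf$ and apply the discrete Young inequality, noting that $\sum_{l\ge-2}2^{-l\sigma}\le C$.

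\begin{lemma}\label{lem:weak}
With an absolute constant $C$, for all $j\in\Z$ and $2\le q\le\infty$,
\begin{align}
 \|\Delta_j(fg)\|_q&\le C2^j\|f\|_{3,\infty}\|g\|_q,\label{p1}\\
 \|\Delta_j(fg)\|_2&\le C2^{j/2}\|f\|_{3,\infty}\|g\|_{3,\infty},\label{p2}\\
 \|z\|_{3,\infty}&\le C\sup_{k\in\Z}2^{k/2}\|\Delta_kz\|_2\qquad(z\in L^2).\label{p3}
\end{align}
In addition, $\|\Delta_jf\|_\infty\le C2^j\|f\|_{3,\infty}$, and $\|S_0f\|_q\le C_q\|f\|_{3,\infty}$ for $3<q\le\infty$.
\end{lemma}

\begin{proof}
Let $\|f\|_{3,\infty}=1$, and write $f=f_>+f_<$ with $f_>=f\one_{\{|f|>2^j\}}$. Integrating the distribution function gives
\[
 \|f_>\|_2\le C2^{-j/2},\qquad \|f_<\|_q\le C_q2^{j(1-3/q)}\quad(q>3),\qquad \|f_<\|_\infty\le2^j.
\]
The case $j=0$ gives the bound on $S_0f$. For $\frac1m=\frac12+\frac1q\le1$, Bernstein's inequality gives
\[
 \|\Delta_j(fg)\|_q\le C2^{3j/2}\|f_>g\|_m+C\|f_<g\|_q\le C2^j\|g\|_q .
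\]
This is \eqref{p1}, and $g=1$ gives the bound on $\Delta_jf$.

For \eqref{p2}, let also $\|g\|_{3,\infty}=1$, and split $h=|f|+|g|$ in the same way. Since $|fg|\le h^2$,
\[
 \|\Delta_j(fg)\|_2\le C2^{3j/2}\|h_>\|_2^2+C\|h_<\|_4^2\le C2^{j/2}.
\]

For \eqref{p3}, let the supremum be $1$. Summing over blocks gives $\|S_Jz\|_\infty\le C'2^J$ and $\|z-S_Jz\|_2^2\le C2^{-J}$ for all $J\in\Z$. Given $\lambda>0$, take the largest $J$ with $C'2^J\le\lambda/2$. Then $|\{|z|>\lambda\}|\le4\lambda^{-2}\|z-S_Jz\|_2^2\le C\lambda^{-3}$.
\end{proof}

\subsection{Auxiliary lemmas}

For $\theta\in L^1\cap L^s$, $s>3$, the Stokes velocity is
\[
 \St\theta=\sum_{j\in\Z}\Delta_j(-\Delta)^{-1}\PP(\theta e_3).
\]
Bernstein's inequality gives
\begin{equation}\label{stokes}
 \|\Delta_j\St\theta\|_\infty\le C\min\big\{2^j\|\theta\|_1,\ 2^{j(\frac3s-2)}\|\theta\|_s\big\}.
\end{equation}
Thus $\St$ maps $L^1\cap L^s$ into $W^{1,\infty}$, and $L^1\cap L^\infty$ into $C^{1,\alpha}$ for every $\alpha<1$. Also
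\begin{equation}\label{stokes2}
 \|\St\theta\|_6\le C\|\nabla\St\theta\|_2\le C\|\theta\|_{\dot H^{-1}}\le C\|\theta\|_{6/5}.
\end{equation}
The field $\St\theta$ is the only solution of the Stokes equations that vanishes at infinity, so in \eqref{ST} we have $U=\St\Theta$.

\begin{lemma}\label{lem:H-1}
Let $b$ be divergence-free, with $b\in L^1_T(L^6)$ and $\nabla b\in L^1_T(L^2)$, and let $F\in L^1_T(L^2)$. Suppose that $\zeta\in L^\infty_T(L^1\cap L^s)$, $s>3$, solves
\[
 \partial_t\zeta+\divg(b\zeta)=\divg F,\qquad \zeta(0)=0.
\]
Then $g=\nabla\Delta^{-1}\zeta$ belongs to $L^\infty_T(H^1\cap L^\infty)$ and is absolutely continuous in $L^2$. It satisfies $g(0)=0$, $\|g\|_2=\|\zeta\|_{\dot H^{-1}}$ and
\[
 \frac12\frac{\dd}{\dd t}\|g\|_2^2\le\int|\nabla b|\,|g|^2\,\dd x+\|F\|_2\|g\|_2 .
\]
\end{lemma}

\begin{proof}
We have $g\in L^\infty_T(H^1)$ because $\zeta\in L^\infty_T(L^{6/5}\cap L^2)$. The kernel of $\nabla\Delta^{-1}$ is $O(|x|^{-2})$ and $s>3$, so $g$ is bounded. Next, $\partial_tg=\nabla\Delta^{-1}\divg(F-b\zeta)\in L^1_T(L^2)$, and $\nabla\Delta^{-1}\divg$ is an orthogonal projection which fixes $g$. Therefore
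\[
 \frac12\frac{\dd}{\dd t}\|g\|_2^2=\int(F-b\divg g)\cdot g\,\dd x .
\]
Since $\partial_kg_i=\partial_ig_k$, an integration by parts gives
\[
 -\int(b\cdot g)\divg g\,\dd x=\sum_{i,k}\int\partial_kb_i\,g_ig_k\,\dd x+\frac12\int b\cdot\nabla|g|^2\,\dd x,
\]
and the last integral vanishes. These identities extend from $C_c^\infty$ fields to $g\in H^1$ by density, because $b\in L^6$ and $\nabla b\in L^2$.
\end{proof}

Let $G(t,y)$ be a matrix depending on a parameter $y$. The solution of $\partial_t\Phi=G\Phi$, $\Phi(0)=I$, is the series $\sum_{n\ge0}\int_{t>t_1>\dots>t_n>0}G(t_1)\cdots G(t_n)\,\dd t_1\cdots\dd t_n$. Hence, if $\mathcal A$ is one of the algebras $L^\infty$, $C^\gamma$, $C^{1,\gamma}$ in the variable $y$,
\begin{equation}\label{ode}
 \|\Phi(t)\|_{\mathcal A}\le C\exp\Big(C\int_0^t\|G(\tau)\|_{\mathcal A}\,\dd\tau\Big).
\end{equation}

\begin{lemma}\label{lem:flow}
Let $u\in L^1_T(C^{1,\gamma})$ be divergence-free, $0<\gamma<1$. Then $X_t$ is a volume-preserving diffeomorphism, and $\sup_{t\le T}\|\nabla X_t^{\pm1}\|_{C^\gamma}$ is bounded in terms of $\|u\|_{L^1_T(C^{1,\gamma})}$. If also $u\in L^1_T(L^6)$ and $\nabla u\in L^1_T(L^2)$, then $\theta_0\circ X_t^{-1}$ is the only solution in $L^\infty_T(L^1\cap L^s)$ of $\partial_t\theta+\divg(u\theta)=0$, $\theta(0)=\theta_0\in L^1\cap L^s$.
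\end{lemma}

\begin{proof}
By the Cauchy--Lipschitz theory, $X_t$ is a volume-preserving diffeomorphism and $\partial_t\nabla X_t=(\nabla u\circ X_t)\nabla X_t$. Apply \eqref{ode} first in $L^\infty$, which makes $X_t$ Lipschitz, and then in $C^\gamma$. The inverse is the flow of the time-reversed field. Uniqueness follows from Lemma \ref{lem:H-1} with $F=0$ and Gr\"onwall's inequality.
\end{proof}

\section{Global existence and uniqueness for large Prandtl number}\label{sec:wp}

If $A=0$ the data vanish and $(0,0)$ is a solution, so in the construction we assume $A>0$.

\subsection{Construction and the basic estimate}

\begin{proposition}\label{prop:main}
There is an absolute constant $c_*>0$ such that, for data as in Theorem \ref{thm1} and under \eqref{cond}, the system \eqref{B} has a global solution with
\begin{equation}\label{basic}
 \|u(t)\|_{3,\infty}\le CA,\qquad \|\theta(t)\|_m\le\|\theta_0\|_m\quad(1\le m\le\infty),
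\end{equation}
and with the following property. Let $q\in\{2\}\cup(3,\infty]$, $\rho,r\in[1,\infty]$, $\sigma\in[\frac12,2]$ and $m\in[1,q]$ satisfy $\sigma+\frac3m<2+\frac3q$. Then, for all $T>0$,
\begin{equation}\label{main}
 \|u\|_{\LL^\rho_T(B^\sigma_{q,r})}\le C\Big(\PPr^{-1/\rho}\|u_0\|_{B^{\sigma-2/\rho}_{q,r}}+T^{1/\rho}\big(\ell_q+\|\theta_0\|_m\big)\Big),
\end{equation}
where $\ell_q=A$ for $q>3$, $\ell_2=\|u_0\|_2+T\,\PPr\|\theta_0\|_2$, and $C$ depends only on the exponents.
\end{proposition}

\begin{proof}
Let $J_n$ be convolution with a nonnegative standard mollifier at scale $1/n$. We use Leray's regularization \cite{Le}:
\[
 \partial_t\theta+b\cdot\nabla\theta=0,\qquad
 \partial_tu-\PPr\,\Delta u=\PP\big(\PPr\,\theta e_3-\divg(b\otimes u)\big),\qquad b=J_nu,
\]
where $\divg(b\otimes u)=b\cdot\nabla u$, with data $(J_nu_0,J_n\theta_0)$. For fixed $n$, the norm $\|u\|_2$ controls $b$ and all its derivatives in $L^\infty$. So Picard iteration gives a solution which is continuous with values in every $H^k$ and continues as long as $\|u\|_2$ stays bounded. Transport gives $\|\theta(t)\|_m\le\|\theta_0\|_m$, and the energy identity gives $\|u(t)\|_2\le\|u_0\|_2+t\,\PPr\|\theta_0\|_2$. The solution is therefore global. The next two steps are uniform in $n$.

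\emph{Step 1: the bound in $L^{3,\infty}$.} The function $M(t)=\sup_{\tau\le t}\|u(\tau)\|_{3,\infty}$ is continuous, and $M(0)\le A$. Put $z=u-e^{t\PPr\Delta}J_nu_0$. By \eqref{heat} with $(\rho,q)=(\infty,2)$, by \eqref{p2}, and since $\|\Delta_j\theta\|_2\le C2^{3j/2}\|\theta_0\|_1$,
\[
 \|\Delta_jz(t)\|_2\le C2^{-j/2}\big(\PPr^{-1}M(t)^2+\|\theta_0\|_1\big),\qquad j\in\Z .
\]
Then \eqref{p3} gives $M(t)\le C_0(A+\PPr^{-1}M(t)^2)$ with an absolute $C_0\ge1$. Choose $c_*<(4C_0^2)^{-1}$. Since $A\le c_*\PPr$, this inequality excludes the value $M(t)=2C_0A$. By continuity,
\begin{equation}\label{small}
 M(t)\le2C_0A\le2C_0c_*\PPr\qquad\text{for all }t\ge0 .
\end{equation}

\emph{Step 2: absorption.} We have $H_jb=J_nH_ju$. So \eqref{split}, \eqref{p1} and \eqref{small} give
\begin{equation}\label{conv}
 \|\Delta_j(b\otimes u)\|_q\le C2^jA\|H_ju\|_q,\qquad j\in\Z,\quad 2\le q\le\infty .
\end{equation}
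Inserting this into \eqref{heat}, we get
\begin{align*}
 \|\Delta_ju\|_{L^\rho_T(L^q)}\le{}& C(\PPr\,4^j)^{-1/\rho}\|\Delta_ju_0\|_q+Cc_*\|H_ju\|_{L^\rho_T(L^q)}\\
 &+CT^{1/\rho}2^{j(\frac3m-\frac3q-2)}\|\theta_0\|_m ,
\end{align*}
with absolute constants. Multiply by $2^{j\sigma}$ and take the $\ell^r$ norm over $j\ge0$. The last term gives a convergent geometric series, by the condition on $m$. By \eqref{tail}, the middle term contributes at most $C_1c_*\|u\|_{\LL^\rho_T(B^\sigma_{q,r})}$ with $C_1$ absolute. This norm is finite since $u$ is smooth, so the term is absorbed once $c_*\le(2C_1)^{-1}$. This fixes $c_*$. Finally, $\|S_0u(t)\|_q\le C\ell_q$ for $t\le T$, by Lemma \ref{lem:weak} if $q>3$ and by the energy bound if $q=2$. This proves \eqref{main} for the regularized solutions.

\emph{Step 3: the limit.} Write $(u_n,\theta_n)$ for these solutions. By \eqref{main} with $q=r=m=2$ and $(\rho,\sigma)=(\infty,\frac12)$ or $(2,\frac32)$, the sequence $u_n$ is bounded in $L^\infty_T(H^{1/2})\cap L^2_T(H^{3/2})$. Since $\|f\|_4^2\le\|f\|_3\|f\|_6$, it is bounded in $L^4_T(L^4)$. Hence $\partial_tu_n$ is bounded in $L^2_T(H^{-1})$.

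By the Aubin--Lions lemma \cite{Li}, a sequence bounded in $L^2_T(H^1)$ with time derivatives bounded in $L^2_T(H^{-1})$ is relatively compact in $L^2_{\rm loc}([0,T]\times\R^3)$. Along a diagonal subsequence, $u_n$ and $J_nu_n$ thus converge in $L^2_{\rm loc}$ to the same $u$, and $\theta_n\rightharpoonup^*\theta$ in $L^\infty(L^2)$. This suffices to pass to the limit in both products. The bounds \eqref{basic} and \eqref{main} persist by lower semicontinuity.
\end{proof}

By \eqref{basic}, the estimate \eqref{conv} also holds for the limit, with $b=u$.

We now check \eqref{class}. Step 3 gives $u\in\LL^\infty_T(B^{1/2}_{2,2})\cap L^2_T(H^{3/2})$ and $\partial_tu\in L^2_T(H^{-1})$. Each block of $u$ is continuous in $L^2$, and the series of blocks converges in $H^{1/2}$ uniformly in time. So $u\in C([0,T];H^{1/2})$.

For $3<q<6$, apply \eqref{main} with $\rho=1$, $\sigma=1+\frac3q$, $r=2$ and $m=\min\{s,q\}$. Since $H^{1/2}\subset B^{-1+3/q}_{q,2}$, we get
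\[
 u\in\LL^1_T(B^{1+3/q}_{q,2})\subset\LL^1_T(\dot B^{1+3/q}_{q,\infty}).
\]
In particular, the sequences
\[
 c_j=2^{j/2}\|\Delta_ju\|_{L^\infty_T(L^2)},\qquad d_j=2^{7j/4}\|\Delta_ju\|_{L^1_T(L^4)}\qquad(j\ge0)
\]
belong to $\ell^2$. Bernstein's inequality then gives
\begin{align*}
 \int_0^T\Big(\sum_{j\ge0}\|\Delta_ju\|_\infty\Big)^2\dd t
 &\le2\sum_{0\le j\le k}\|\Delta_ju\|_{L^\infty_T(L^\infty)}\|\Delta_ku\|_{L^1_T(L^\infty)}\\
 &\le C\sum_{0\le j\le k}2^{j-k}c_jd_k<\infty .
\end{align*}
As $S_0u$ is bounded, $u\in L^2_T(L^\infty)$, and \eqref{class} is proved. By the Cauchy--Schwarz inequality we also have, with $C$ independent of $p$,
\begin{equation}\label{sqrtp}
 \|\nabla u\|_{L^1_T(L^p)}\le C\|S_0u\|_{L^1_T(L^4)}+C\sum_{j\ge0}2^{-3j/p}d_j\le C\sqrt p,\qquad 4\le p<\infty .
\end{equation}

\subsection{Uniqueness}

Let $(u,\theta)$ be the solution just constructed. Let $(\tilde u,\tilde\theta)$ be any solution with the same data such that
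\[
 \tilde u\in L^\infty_T(L^2)\cap L^2_T(H^1\cap L^\infty),\qquad \tilde\theta\in L^\infty_T(L^1\cap L^s).
\]
This class contains \eqref{class}. Put $v=u-\tilde u$, $\zeta=\theta-\tilde\theta$ and $g=\nabla\Delta^{-1}\zeta$. In this subsection, constants may depend on $\PPr$ and on both solutions, but not on $p$.

Since $v\in L^2_T(H^1)$ and $\partial_tv\in L^2_T(H^{-1})$, we may test the equation of $v$ with $v$:
\[
 \frac12\frac{\dd}{\dd t}\|v\|_2^2+\PPr\|\nabla v\|_2^2\le\big(\|u\|_\infty\|v\|_2+\PPr\|g\|_2\big)\|\nabla v\|_2 .
\]
Lemma \ref{lem:H-1} applies to $\zeta$ with $b=u$ and $F=-v\tilde\theta$. Here $\|F\|_2\le\|v\|_6\|\tilde\theta\|_3\le C\|\nabla v\|_2$. By H\"older's inequality and the boundedness of $g$,
\[
 \int|\nabla u|\,|g|^2\,\dd x\le\|\nabla u\|_p\|g\|_\infty^{2/p}\|g\|_2^{2-2/p}\le C\|\nabla u\|_p\|g\|_2^{2-2/p}.
\]
Add the two differential inequalities and absorb $\|\nabla v\|_2$. For $\epsilon>0$, the function $E=\epsilon+\|v\|_2^2+\|g\|_2^2$ satisfies
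\[
 E'\le C(1+\|u\|_\infty^2)E+C\|\nabla u\|_pE^{1-1/p},\qquad E(0)=\epsilon .
\]
This is a linear inequality for $E^{1/p}$. Gr\"onwall's inequality and \eqref{sqrtp} give
\[
 E(t)^{1/p}\le C\Big(\epsilon^{1/p}+\frac1p\|\nabla u\|_{L^1_T(L^p)}\Big)\le C\big(\epsilon^{1/p}+p^{-1/2}\big).
\]
Letting $\epsilon\to0$ gives $\|v\|_2^2+\|g\|_2^2\le(Cp^{-1/2})^p$, which tends to $0$ as $p\to\infty$. The two solutions coincide.

\section{Persistence of boundary regularity of temperature patches}\label{sec:patch}

In this section $\theta_0$ is a patch with $\overline\theta_0$ bounded, so $\theta$ is bounded in $L^1\cap L^\infty$. Constants may depend on $T$, on the exponents and on the data, but not on $\PPr\ge\PPr_*$. In particular, negative powers of $\PPr$ are bounded by constants.

\subsection{Persistence of \texorpdfstring{$C^{1,\gamma}$}{C(1,gamma)} regularity}\label{sec:C1}

Under the hypotheses of part (1), $u_0\in B^{\alpha-1}_{\infty,\infty}$ for some $\alpha\in(\gamma,1)$. Indeed, take $\alpha=\frac12$ if $\gamma<\frac12$, and $\gamma<\alpha<\min\{1,2-\frac3p\}$ otherwise. Apply \eqref{main} with $\rho=1$, $\sigma=1+\alpha$ and $q=r=m=\infty$:
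\[
 \|u\|_{L^1_T(C^{1,\gamma})}\le C\|u\|_{\LL^1_T(B^{1+\alpha}_{\infty,\infty})}\le C\Big(\PPr_*^{-1}\|u_0\|_{B^{\alpha-1}_{\infty,\infty}}+T\big(A+\|\theta_0\|_\infty\big)\Big).
\]
By Lemma \ref{lem:flow}, $\theta(t)=\theta_0\circ X_t^{-1}$, and $X_t\circ\varphi$ is bounded in $C^{1,\gamma}(\mathbb D)$ for every chart $\varphi$. This proves part (1).

\subsection{Regularity of the remainder}

Put $w=u-\St\theta$. We have $-\Delta\St\theta=\PP(\theta e_3)$ and, on each dyadic block, $\partial_t\St\theta=-\St\divg(u\theta)$. So \eqref{ueq} becomes
\[
 \partial_t\Delta_jw-\PPr\,\Delta\Delta_jw=\Delta_j\big(\St\divg(u\theta)-\PP\divg(u\otimes u)\big).
\]
The multiplier $\St\divg$ is homogeneous of degree $-1$. Hence \eqref{heat} gives, for all $j\in\Z$,
\begin{equation}\label{weq}
\begin{split}
 \PPr\,4^j\|\Delta_jw\|_{L^1_T(L^\infty)}\le C\Big(\|\Delta_jw(0)\|_\infty&+2^j\|\Delta_j(u\otimes u)\|_{L^1_T(L^\infty)}\\
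 &+2^{-j}\|\Delta_j(u\theta)\|_{L^1_T(L^\infty)}\Big).
\end{split}
\end{equation}
This inequality holds for every solution given by Proposition \ref{prop:main}, patch or not.

\begin{proposition}\label{prop:w}
If $u_0\in B^\alpha_{\infty,\infty}$ and $0<\gamma<\alpha<1$, then $\|w\|_{L^1_T(C^{2,\gamma}(\R^3))}\le C$.
\end{proposition}

\begin{proof}
By \eqref{main} with $\rho=2$, $\sigma=1+\alpha$ and $q=r=m=\infty$, the velocity is bounded in $\LL^2_T(B^{1+\alpha}_{\infty,\infty})$. For $j\ge0$, \eqref{split} and \eqref{tail} give
\[
 \|\Delta_j(u\otimes u)\|_{L^1_T(L^\infty)}\le C\|u\|_{L^2_T(L^\infty)}\|H_ju\|_{L^2_T(L^\infty)}\le C2^{-j(1+\alpha)}.
\]
Also $\|u\theta\|_{L^1_T(L^\infty)}\le C$, and $\|\Delta_jw(0)\|_\infty\le C(2^{-j\alpha}+4^{-j})$ by \eqref{stokes}. So the right side of \eqref{weq} is at most $C2^{-j\alpha}$. Finally, $S_0w$ is bounded, by \eqref{basic}, Lemma \ref{lem:weak} and \eqref{stokes}. Thus $w$ is bounded in $\LL^1_T(B^{2+\alpha}_{\infty,\infty})\subset L^1_T(C^{2,\gamma})$.
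\end{proof}

\subsection{The Stokes velocity along the boundary}

The second derivatives of $\St\theta$ jump across the boundary of the patch. The next lemma shows that $\nabla\St\theta$ is nevertheless regular along it.

\begin{lemma}\label{lem:trace}
Let $0<\gamma<\alpha<1$, $\partial D_0\in C^{1,\alpha}$ and $\overline\theta_0\in C^\gamma(\overline{D_0})$, and let $\varphi:\mathbb D\to\partial D_0$ be a $C^{1,\alpha}$ chart. Let $X$ be a diffeomorphism of $\R^3$ with $\|\nabla X^{\pm1}\|_{C^\alpha}\le L$. Put $\theta=\theta_0\circ X^{-1}$ and $Y=X\circ\varphi$. Then
\[
 \|(\nabla\St\theta)\circ Y\|_{C^{1,\gamma}(\mathbb D)}\le C,
\]
where $C$ depends only on $L,\alpha,\gamma,D_0,\overline\theta_0$ and $\varphi$.
\end{lemma}

\begin{proof}
Note that $\|\nabla Y\|_{C^\alpha}\le C$. Fix $y\in\mathbb D$ and $i\in\{1,2\}$, and put
\[
 a=\varphi(y),\qquad z=Y(y),\qquad \tau=\partial_iY(y).
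\]
All constants below are independent of $y$.

\emph{Step 1: comparison with a half-space.} Let $n$ be the outer unit normal to $D_0$ at $a$. There is $K$, independent of $a$, such that
\begin{equation}\label{flat}
 a'\in D_0\iff n\cdot(a'-a)<0,\qquad\text{whenever }|n\cdot(a'-a)|>K|a'-a|^{1+\gamma}.
\end{equation}
Indeed, in a ball $B(a,r_0)$ of uniform radius, $D_0$ is a $C^{1,\gamma}$ subgraph over its tangent plane. Outside this ball the condition is never met if $K\ge r_0^{-\gamma}$.

Put $N=(\nabla X^{-1}(z))^{T}n$. Then $|N|\ge c>0$ and $N\cdot\tau=n\cdot\partial_i\varphi(y)=0$. For $a'=X^{-1}(x)$, Taylor's formula gives
\[
 |a'-a|\le C|x-z|,\qquad |n\cdot(a'-a)-N\cdot(x-z)|\le C|x-z|^{1+\gamma}.
\]
By \eqref{flat}, the domain $X(D_0)$ therefore agrees with the half-space $\Pi=\{x:N\cdot(x-z)<0\}$ outside the set $\{|N\cdot(x-z)|\le C|x-z|^{1+\gamma}\}$. The part of this set in $B(z,R)$ lies in a slab of width $CR^{1+\gamma}$. On $X(D_0)$ we have $|\theta(x)-\overline\theta_0(a)|\le C|x-z|^\gamma$. Hence the function $\theta_z=\overline\theta_0(a)\one_\Pi$ satisfies
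\begin{equation}\label{half}
 \tau\cdot\nabla\theta_z=0,\qquad \int_{B(z,R)}|\theta-\theta_z|\,\dd x\le CR^{3+\gamma}\quad\text{for all }R>0 .
\end{equation}

\emph{Step 2: tangential derivatives of one block.} For $j\ge0$ put $h_j=\Delta_j\nabla\St\theta$. Then $h_j=2^{-j}\kappa_j*\theta$, where $\kappa_j=2^{3j}\kappa(2^j\cdot)$ and $\kappa$ is a fixed matrix-valued Schwartz function. In particular, $\|h_j\|_\infty\le C2^{-j}$ and $\|\nabla h_j\|_\infty\le C$. By the first part of \eqref{half},
\[
 \tau\cdot\nabla h_j=2^{-j}(\tau\cdot\nabla\kappa_j)*(\theta-\theta_z).
\]
Let $k\in\{0,1\}$, and let $x$ belong to the ball $B_j=\{|x-z|\le2^{-j}\|\nabla Y\|_\infty\}$. Summing over dyadic shells around $z$ and using the second part of \eqref{half}, we find
\begin{equation}\label{gain}
\begin{split}
 |\nabla^k(\tau\cdot\nabla h_j)(x)|
 &\le C2^{jk}\int\frac{2^{3j}\,|\theta-\theta_z|(x')}{(1+2^j|x'-z|)^5}\,\dd x'\\
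 &\le C2^{jk}\sum_{l\ge0}2^{3j-5l}2^{(l-j)(3+\gamma)}\le C2^{j(k-\gamma)} .
\end{split}
\end{equation}

\emph{Step 3: summation.} Put $F_j=\partial_i(h_j\circ Y)$. Then $F_j(y)=(\tau\cdot\nabla h_j)(z)$, so \eqref{gain} gives $|F_j|\le C2^{-j\gamma}$ on $\mathbb D$. Thus $\sum_{j\ge0}h_j\circ Y$ converges in $C^1(\mathbb D)$, with bounded norm.

Let $y'\in\mathbb D$ and $0<\delta=|y-y'|\le1$. We have
\[
 F_j(y')-F_j(y)=(\partial_iY(y')-\tau)\cdot\nabla h_j(Y(y'))+\big[(\tau\cdot\nabla h_j)(Y(y'))-(\tau\cdot\nabla h_j)(z)\big].
\]
The first term is at most $C\delta^\alpha$. If $2^j\delta\le1$, then $Y(y')\in B_j$, and \eqref{gain} bounds the bracket by $C2^{j(1-\gamma)}\delta$. Therefore
\begin{align*}
 \sum_{j\ge0}|F_j(y')-F_j(y)|&\le C\sum_{1\le2^j\le1/\delta}\big(\delta^\alpha+2^{j(1-\gamma)}\delta\big)+C\sum_{2^j>1/\delta}2^{-j\gamma}\\
 &\le C\big(\delta^\alpha\log\tfrac2\delta+\delta^\gamma\big)\le C\delta^\gamma .
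\end{align*}
The remaining part $S_0\nabla\St\theta$ is bounded together with all its derivatives, so its composition with $Y$ is bounded in $C^{1,\gamma}$ as well.
\end{proof}

\subsection{Persistence of \texorpdfstring{$W^{2,\infty}$ and $C^{2,\gamma}$}{W(2,infty) and C(2,gamma)} regularity}

The next statement does not use the momentum equation.

\begin{proposition}\label{prop:kin}
Let $0<\gamma<1$ and $\overline\theta_0\in C^\gamma(\overline{D_0})$. Let $u\in L^1_T(C^{1,\gamma})$ be divergence-free, and let $\theta(t)=\theta_0\circ X_t^{-1}$. Suppose that $w=u-\St\theta\in L^1_T(C^{2,\gamma})$. If $\partial D_0\in W^{2,\infty}$, then $\partial D(t)\in L^\infty([0,T];W^{2,\infty})$. If $\partial D_0\in C^{2,\gamma}$, then $\partial D(t)\in L^\infty([0,T];C^{2,\gamma})$. The bounds depend on $u$ only through $\|w\|_{L^1_T(C^{2,\gamma})}$.
\end{proposition}

\begin{proof}
Fix $\alpha\in(\gamma,1)$. In both cases $\partial D_0\in C^{1,\alpha}$. By \eqref{stokes}, $u=w+\St\theta$ is bounded in $L^1_T(C^{1,\alpha})$, so Lemma \ref{lem:flow} bounds $\nabla X_t^{\pm1}$ in $C^\alpha$. Let $\varphi$ be a chart, and put $Y_t=X_t\circ\varphi$ and
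\[
 G(t)=\nabla u(t)\circ Y_t=\nabla w(t)\circ Y_t+(\nabla\St\theta(t))\circ Y_t .
\]
The chain rule for the first term and Lemma \ref{lem:trace} for the second give
\[
 \|G(t)\|_{C^{1,\gamma}(\mathbb D)}\le C\big(\|w(t)\|_{C^{2,\gamma}}+1\big).
\]
The matrix $\Phi(t)=(\nabla X_t)\circ\varphi$ solves $\partial_t\Phi=G\Phi$, $\Phi(0)=I$. By \eqref{ode}, it is bounded in $C^{1,\gamma}(\mathbb D)$ for $t\le T$. Since $\nabla Y_t=\Phi(t)\nabla\varphi$, the gradient $\nabla Y_t$ is bounded in $W^{1,\infty}$ when $\varphi\in W^{2,\infty}$, and in $C^{1,\gamma}$ when $\varphi\in C^{2,\gamma}$.
\end{proof}

\begin{proof}[Proof of parts {\rm(2)} and {\rm(3)} of Theorem \ref{thm1}]
In part (2), take $\alpha=1-\frac3p$ and $0<\gamma<\min\{\alpha,\mu\}$. In part (3), take $\gamma<\alpha<\min\{1,2-\frac3p\}$. In both cases $u_0\in B^\alpha_{\infty,\infty}$ and $\overline\theta_0\in C^\gamma(\overline{D_0})$. By Section \ref{sec:C1}, $u\in L^1_T(C^{1,\gamma})$ and $\theta(t)=\theta_0\circ X_t^{-1}$. Proposition \ref{prop:w} bounds $w$ in $L^1_T(C^{2,\gamma})$ uniformly in $\PPr$, and Proposition \ref{prop:kin} completes the proof.
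\end{proof}

\section{The limit of infinite Prandtl number}\label{sec:lim}

\begin{proof}[Proof of Theorem \ref{thm2}]
Replace $A$ by its supremum over the family. Constants below are independent of $\PPr$, and we omit the superscript $\PPr$ where no confusion can arise.

\emph{Step 1: the remainder is small.} Lemma \ref{lem:weak}, \eqref{basic} and \eqref{stokes} give $\|\Delta_jw(t)\|_\infty\le C2^j$ for all $j\in\Z$ and $t\ge0$. By \eqref{p1},
\[
 \|\Delta_j(u\theta)\|_\infty\le C2^j\|\Delta_j(u\theta)\|_3\le C4^j .
\]
Next, $\|\Delta_j(u\otimes u)\|_{L^1_T(L^\infty)}\le C$ for all $j$. For $j<0$ this follows from \eqref{p2}. For $j\ge0$ it follows from \eqref{conv} and \eqref{tail}, because $u$ is bounded in $\LL^1_T(B^1_{\infty,\infty})$. To see this last bound, apply \eqref{main} with $\rho=\sigma=1$, $q=r=\infty$ and $m=s$, and note that $L^{3,\infty}\subset B^{-1}_{\infty,\infty}$ by Lemma \ref{lem:weak}. The right side of \eqref{weq} is thus at most $C2^j$, and
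\begin{equation}\label{wsmall}
 \|w\|_{L^1_T(L^\infty)}\le C\sum_{j\in\Z}\min\{2^j,\PPr^{-1}2^{-j}\}\le C\,\PPr^{-1/2}.
\end{equation}

\emph{Step 2: stability.} For $i=1,2$, let $\theta_i\in L^\infty_T(L^1\cap L^s)$ solve
\[
 \partial_t\theta_i+\divg\big((\St\theta_i+w_i)\theta_i\big)=0,\qquad\theta_i(0)=\theta_0,
\]
with $w_i\in L^1_T(L^\infty)$. Apply Lemma \ref{lem:H-1} to $\zeta=\theta_1-\theta_2$, with
\[
 b=\St\theta_1,\qquad F=-\theta_2\St\zeta-w_1\theta_1+w_2\theta_2 .
\]
Here $\nabla b$ is bounded by \eqref{stokes}, and $\|F\|_2\le C(\|\zeta\|_{\dot H^{-1}}+\|w_1\|_\infty+\|w_2\|_\infty)$ by \eqref{stokes2}. Gr\"onwall's inequality gives
\begin{equation}\label{stab}
 \|\theta_1-\theta_2\|_{L^\infty_T(\dot H^{-1})}\le C\big(\|w_1\|_{L^1_T(L^\infty)}+\|w_2\|_{L^1_T(L^\infty)}\big).
\end{equation}
The case $w_1=w_2=0$ gives uniqueness for \eqref{ST}.

\emph{Step 3: convergence.} By \eqref{wsmall} and \eqref{stab}, $\theta^{\PPr}$ is Cauchy in $L^\infty_T(\dot H^{-1})$ and converges at the rate $\PPr^{-1/2}$. By \eqref{basic}, its limit $\Theta$ belongs to $L^\infty_T(L^1\cap L^s)$, and the convergence is also weak-$*$ in $L^\infty_T(L^m)$ for $1<m\le s$. By \eqref{stokes2}, $\St\theta^{\PPr}\to U:=\St\Theta$ in $L^\infty_T(L^6)$ at the same rate. Together with \eqref{wsmall}, this proves \eqref{rate} and lets us pass to the limit in $u^{\PPr}\theta^{\PPr}$. Hence $(U,\Theta)$ solves \eqref{ST}.

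If $u_0^{\PPr}$ is bounded in $H^1\subset B^0_{6,\infty}$, apply \eqref{main} with $(\rho,\sigma,q,r,m)=(\frac32,\frac43,6,\infty,3)$. It bounds $u^{\PPr}$ in $\LL^{3/2}_T(B^{4/3}_{6,\infty})\subset L^{3/2}_T(W^{1,6})$, which gives the weak convergence in the latter space.

\emph{Step 4: patches.} If $\theta_0$ is a patch with $\overline\theta_0$ bounded, then $U\in L^\infty_T(C^{1,\alpha})$ for every $\alpha<1$, by \eqref{stokes}. Lemma \ref{lem:flow} gives conclusion (1). Proposition \ref{prop:kin} with $w=0$ gives conclusions (2) and (3).
\end{proof}

\end{document}
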